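\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\SS{\mathcal S}
\def\Ped{\operatorname{Ped}}
\def\Tr{\operatorname{Tr}}
\def\Ann{\operatorname{Ann}}
\def\id{\operatorname{id}}

\newtheorem{defi}{Definition}[section]
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title[Limits of type $I$ algebras]{An Obstruction to Type $\mathbf{I}$
Approximation. \\ Extensions, Crossed Products and Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find a new obstruction to writing a nuclear $C^*$-algebra as an inductive
limit of algebras of type $I$. It occurs in algebras with no properly infinite
projection in any quotient. We deduce that the class of inductive limits of
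type $I$ algebras is not closed under extensions, and that it contains no
crossed product by a homeomorphism with a horseshoe. Nor does it contain the
$C^*$-algebra of the lamplighter group, or of any finitely generated
abelian-by-cyclic group which is not virtually nilpotent. These algebras cannot
even be approximated locally by type $I$ subalgebras, and this remains so after
tensoring with any unital $C^*$-algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Inductive limits of algebras of type $I$ are a basic source of nuclear
$C^*$-algebras. They include the $AF$-algebras and the crossed products of
Cantor minimal systems \cite{put}. By classification, they include all unital,
simple, separable, stably finite algebras of finite nuclear dimension which
satisfy the UCT \cite{ell,egln,tww}. Cuntz \cite{c} showed that they do not
include the algebras $\O_n$. The reason is that such a limit contains no
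(non-zero) properly infinite projection. Deicke, Hong and Szyma\'nski
\cite[Theorem 2.2]{dhs} proved that for graph algebras this is the only
obstruction, and that it vanishes exactly when the loops of the graph are
isolated. As far as we know, no other obstruction has been found in any nuclear
$C^*$-algebra, once Cuntz's argument is applied to matrices over all quotients.
In particular, we know of no earlier answer to the following two questions. Is
the class of inductive limits of type $I$ algebras closed under extensions?
Does it contain all crossed products $C(X)\rtimes\Z$, or at least the
$C^*$-algebras of abelian-by-cyclic groups?

In this article we answer both questions in the negative. Our main result,
Theorem \ref{main}, gives a second obstruction, which we call a heteroclinic
triangle. It is built from three classes in the $K_0$-group of an ideal and a
supply of unbounded traces, and it rules out even local approximation by type
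$I$ subalgebras. We use it to construct an extension of $C(\T)^{\oplus3}$ by an
$AF$-algebra which is not a limit of type $I$ algebras (cf. Theorem
\ref{extension}). A variant has real rank zero, has finite nuclear dimension and
absorbs a UHF algebra, so the obstruction is not removed by regularity. Every
homeomorphism with a horseshoe gives rise to a heteroclinic triangle (cf.
Theorem \ref{horseshoe}). It follows that the crossed product by the two-sided
edge shift of a finite graph is a limit of type $I$ algebras exactly when the
graph has isolated loops (cf. Corollary \ref{edge}). Thus the criterion of
\cite{dhs} reappears in a class of algebras which, for strongly connected
graphs, carry faithful tracial states. Finally, we treat all finitely generated
abelian-by-cyclic groups which are not virtually nilpotent (cf. Theorem
\ref{groups}).

The idea is easiest to see for a homeomorphism with three fixed points $1,2,3$.
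An orbit running from $1$ to $2$ gives a representation in which a certain
element is Fredholm of index one. The same holds for every subalgebra $D$ which
nearly contains a fixed finite set. If the orbit makes a long but finite stop
near $3$, then any subrepresentation of $D$ carries as much index out of $3$ as
into $3$. So an irreducible subrepresentation of non-zero index must pass
through both halves of the orbit. Repeating this at larger and larger scales
forces multiplicities which an algebra of type $I$ cannot have. The key step is
the doubling inequality of Lemma \ref{doubling}, which expresses this argument
in terms of traces.

The Fredholm index attached to a single orbit is a familiar obstruction to
quasidiagonality \cite{pim,had}. Carri\'on, Dadarlat and Eckhardt \cite{cde}
showed that the lamplighter group is not strongly quasidiagonal, and Eckhardt
\cite{eck} showed the same for the groups $\Z^d\rtimes\Z$ which are not
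virtually nilpotent. These are the closest earlier results known to us. They
exclude limits of subhomogeneous algebras. They cannot exclude limits of type
$I$ algebras, since the crossed product of the closure of an orbit joining two
fixed points is itself of type $I$. Our main tool is Pedersen's theory of
densely finite traces \cite{ped3,ped}.

The obstruction depends on ideals and on non-zero index maps. We do not decide
whether a \emph{simple}, stably finite, nuclear $C^*$-algebra must be a limit
of type $I$ algebras.

\section{Preliminaries on local approximation and traces}

Ideals are closed and two-sided unless they are called algebraic, and tensor
products are minimal. A $C^*$-algebra $A$ is {\em locally of type $I$} if for
every finite set $F\subseteq A$ and every $\varepsilon>0$ there is a type $I$
$C^*$-subalgebra $D\subseteq A$ with $\operatorname{dist}(a,D)<\varepsilon$ for
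all $a\in F$. Subalgebras and quotients of type $I$ algebras are of type $I$.
Hence $D$ can be taken separable, the property passes to quotients, and every
inductive limit of type $I$ algebras, with arbitrary connecting maps, has it. A
positive element $h$ of a $C^*$-algebra $B$ is {\em abelian} if
$\overline{hBh}$ is commutative. Every non-zero type $I$ algebra contains a
non-zero abelian element (cf. \cite[\S\S6.1--6.2]{ped}).

We write $\Ped(B)$ for the Pedersen ideal of $B$, that is, its smallest dense
algebraic ideal \cite[\S5.6]{ped}. It is spanned by its positive elements, and
it contains $(b-t)_+$ for all $b\in B_+$ and $t>0$. If $C\subseteq B$ then
$\Ped(C)\subseteq\Ped(B)$. Let $T(B)$ be the cone of densely finite, lower
semicontinuous traces on $B$. By restriction, these correspond to the positive
tracial linear functionals on $\Ped(B)$. We give $T(B)$ the pointwise order and
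the topology of pointwise convergence on $\Ped(B)$. For $C\subseteq B$ the
restriction map $T(B)\rightarrow T(C)$ is additive and continuous. We need the
following standard facts (cf. \cite[\S5.6]{ped}, \cite[Theorem 3.1]{ped3} and
\cite[\S3]{ers}).
\begin{description}
\item[(T1)] If $\sigma\leq\tau+\tau'$ in $T(B)$, then $\sigma=\rho+\rho'$ for
some $\rho\leq\tau$ and $\rho'\leq\tau'$ in $T(B)$.
\item[(T2)] Each $g\in K_0(B)$ has the form $[p]-[q]$, with projections
$p,q\in M_N(\widetilde{B})$ such that $p-q\in M_N(\Ped(B))$. The pairing
$\langle\tau,g\rangle=(\Tr\otimes\tau)(p-q)$ is well defined, additive in each
variable, continuous in $\tau$, and compatible with inclusions.
\item[(T3)] Let $L$ be an ideal of $B$ with an increasing approximate unit
$(e_\lambda)$. Each $\sigma\in T(L)$ has a smallest extension to a lower
semicontinuous trace on $B$, namely
$b\mapsto\sup_\lambda\sigma(b^{1/2}e_\lambda b^{1/2})$. If $\sigma\leq\tau|_L$
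with $\tau\in T(B)$, then this extension is at most $\tau$, and so belongs to
$T(B)$.
\item[(T4)] If $\tau_\lambda\rightarrow\tau$ and
$\sigma_\lambda\leq\tau_\lambda$ in $T(B)$, then a subnet of $(\sigma_\lambda)$
converges to some $\sigma\leq\tau$.
\end{description}
The last of these is just Tychonoff's theorem. It shows that for every compact
set $S\subseteq T(B)$ the set
$$ \widehat{S}=\{\sigma\in T(B):\sigma\leq\tau\text{ for some }\tau\in S\} $$
is compact. The traces vanishing on an ideal $L$ are those which vanish on
$\Ped(L)$, so they form a closed set. A trace which vanishes on a set of
positive elements vanishes on the ideal they generate.

The following lemma says that an abelian element is controlled by the pairing
with $K_0$, once part of the trace has been discarded. It is the only place
where integrality of the index is used.

\begin{lemm}\label{integer}
Let $B$ be a separable $C^*$-algebra, let $L$ be an ideal of $B$, and let
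$g\in K_0(B)$. Let $h\in\Ped(B)$ be a positive contraction whose image in $B/L$
is abelian. If $\sigma\in T(B)$ vanishes on $L$, then there is
$\sigma'\leq\sigma$ in $T(B)$ such that
$$ \langle\sigma',g\rangle\geq\langle\sigma,g\rangle \quad\text{and}\quad
   \sigma'(h)\leq\langle\sigma',g\rangle. $$
\end{lemm}
\begin{proof}
Let $L'$ be the ideal generated by $L$ and $h$. By (T3) we have
$\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is the smallest extension of
$\sigma|_{L'}$ and $\sigma_2\in T(B)$ vanishes on $L'$.

The image of $h$ generates a full commutative hereditary subalgebra $C_0(U)$ of
$L'/L$. Each $x\in U$ determines an irreducible representation $\pi_x$ of $B/L$,
which we regard as a representation of $B$, and $\Tr\pi_x(f)=f(x)$ for
$f\in C_0(U)$. Since $\sigma(h)<\infty$, the trace induced by $\sigma$ on
$C_0(U)$ is given by a Radon measure $\mu$. We have
$$ \sigma_1(b)=\int_U\Tr\pi_x(b)\,d\mu(x), \qquad b\in B_+. $$
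To see this, note that the integrand is lower semicontinuous in $x$, and that
the right-hand side is a lower semicontinuous trace vanishing on $L$. It agrees
with $\sigma$ on a full hereditary subalgebra of $L'/L$, and hence on $L'$. By
monotone convergence it equals the extension in (T3).

Write $g=[p]-[q]$ as in (T2). For almost every $x$ the operator
$\pi_x(p)-\pi_x(q)$ is of trace class. As it is a difference of two
projections, its trace $n(x)$ is an integer \cite[Theorem 4.1]{ass}. The
function $n$ is integrable, with integral $\langle\sigma_1,g\rangle$. Put
$U_+=\{x:n(x)\geq1\}$ and $\sigma_+=\int_{U_+}\Tr\circ\,\pi_x\,d\mu(x)$. Then
$\sigma_+\leq\sigma_1$ and
$\langle\sigma_+,g\rangle\geq\langle\sigma_1,g\rangle$. Since
$\Tr\pi_x(h)\leq1$, we also have
$$ \sigma_+(h)\leq\mu(U_+)\leq\int_{U_+}n\,d\mu=\langle\sigma_+,g\rangle. $$
Recall that $\sigma_2(h)=0$. So we may take $\sigma'=\sigma_++\sigma_2$ if
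$\langle\sigma_2,g\rangle\geq0$, and $\sigma'=\sigma_+$ otherwise.
\end{proof}

\section{Heteroclinic triangles and limits of type $I$ algebras}

In this section we define the obstruction, show that it passes to approximating
subalgebras, and show that it cannot occur in an algebra of type $I$. In the
examples of \S3, a member of $\SS_{ij}$ consists of traces carried by orbits
which run from the $i$-th to the $j$-th of three invariant sets.

\begin{defi}\label{triangle}
{\rm A {\em heteroclinic triangle} in a $C^*$-algebra $A$ consists of ideals
$I,I_1,I_2,I_3$ of $A$ with $I\subseteq I_k$ for each $k$, classes
$g_1,g_2,g_3\in K_0(I)$, and, for each ordered pair of distinct
$i,j\in\{1,2,3\}$, a non-empty family $\SS_{ij}$ of non-empty compact subsets
of $T(I)$. We require the following whenever $\{i,j,k\}=\{1,2,3\}$.
\begin{description}
\item[(HT1)] $g_1+g_2+g_3=0$, and the image of $g_k$ in $K_0(I_k)$ is zero.
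\item[(HT2)] If $\tau\in S\in\SS_{ij}$, then $\tau$ is the restriction of an
element of $T(I_k)$, and $\langle\tau,g_i\rangle=1$.
\item[(HT3)] If $S\in\SS_{ik}$ and $S'\in\SS_{kj}$, then every neighbourhood of
$S+S'$ in $T(I)$ contains a member of $\SS_{ij}$.
\end{description}}
\end{defi}

Note that (HT3) is preserved when the sets are replaced by their images under
a continuous additive map of trace cones.

\begin{lemm}\label{perturb}
Suppose that $A$ has a heteroclinic triangle. Then there are a finite set
$F\subseteq A$ and $\varepsilon>0$ such that every $C^*$-subalgebra $D$ with
$\operatorname{dist}(a,D)<\varepsilon$ for all $a\in F$ has a heteroclinic
triangle.
\end{lemm}
\begin{proof}
Let $L$ be an ideal of $A$, let $a\in L$, and let $d\in D$ satisfy
$\|a-d\|<\varepsilon$. The map $D/(D\cap L)\rightarrow A/L$ is isometric, so
$\operatorname{dist}(d,D\cap L)<\varepsilon$. Hence
\begin{equation}\label{near}
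\operatorname{dist}(a,D\cap L)<2\varepsilon.
\end{equation}

Choose a projection $q\in M_N(\C)$ and projections $p_k\in q+M_N(I)$ with
$g_k=[p_k]-[q]$. By (HT1), after adding the same scalar projection to all of
them, there are partial isometries $v_k\in M_N(\widetilde{I_k})$ from $q$ to
$p_k$, and $w\in M_{3N}(\widetilde{I})$ from $q\oplus q\oplus q$ to
$p_1\oplus p_2\oplus p_3$. Let $F$ consist of the entries of the $p_k$, the
$v_k$ and $w$, with their scalar parts removed.

Put $J=D\cap I$ and $J_k=D\cap I_k$, and let $\varepsilon$ be small. By
(\ref{near}) and functional calculus there are projections $p_k'\in q+M_N(J)$
close to $p_k$. By (\ref{near}) there are also elements of
$M_N(\widetilde{J_k})$ and $M_{3N}(\widetilde{J})$ close to $v_k$ and $w$,
respectively. Hence $p_k'$ is equivalent to $q$ over $\widetilde{J_k}$, and
$p_1'\oplus p_2'\oplus p_3'$ is equivalent to $q\oplus q\oplus q$ over
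$\widetilde{J}$. So the classes $g_k'=[p_k']-[q]\in K_0(J)$ satisfy (HT1), and
$g_k'$ maps to $g_k$ in $K_0(I)$. The images of the members of $\SS_{ij}$ under
the restriction map $T(I)\rightarrow T(J)$ now satisfy (HT2) and (HT3).
\end{proof}

For the next three lemmas we fix a heteroclinic triangle. The first of them is
a conservation law, valid for every part of a trace in the triangle.

\begin{lemm}\label{conservation}
Let $\{i,j,k\}=\{1,2,3\}$, $S\in\SS_{ij}$ and $\sigma\in\widehat{S}$. Then
$\langle\sigma,g_k\rangle=0$ and
$\langle\sigma,g_j\rangle=-\langle\sigma,g_i\rangle$.
\end{lemm}
\begin{proof}
By (HT2) and (T3), $\sigma$ is the restriction of an element of $T(I_k)$. Both
identities now follow from (HT1).
\end{proof}

We measure how much of the index can be carried by traces which vanish on a
given ideal. For an ideal $L$ of $I$, a positive element $h\in\Ped(I)$ and
$S\in\SS_{ij}$, we put
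\begin{align*}
c_{ij}(S;L,h) &:= \max\{\langle\sigma,g_i\rangle-\sigma(h):
   \sigma\in\widehat{S},\ \sigma|_L=0\}, \\
c(L,h) &:= \max_{i\neq j}\ \inf_{S\in\SS_{ij}}c_{ij}(S;L,h),
\end{align*}
and $c(L):=c(L,0)$. The first maximum is attained by compactness, and it is
non-negative because $0\in\widehat{S}$. These quantities decrease as $L$ and
$h$ increase. Clearly $c(I)=0$, while $c(\{0\})\geq1$ by (HT2).

\begin{lemm}\label{limits}
\begin{description}
\item[(i)] If $L$ is the closure of the union of a chain of ideals $L_\alpha$
of $I$, then $c(L)\geq\inf_\alpha c(L_\alpha)$.
\item[(ii)] If $L'$ is the ideal generated by an ideal $L$ of $I$ and a
positive element $h\in\Ped(I)$, then $c(L')\geq\inf_n c(L,nh)$.
\end{description}
\end{lemm}
\begin{proof}
Infima commute with each other, and a maximum over a finite set commutes with
decreasing limits. So it is enough to prove the corresponding inequalities for
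$c_{ij}(S;\cdot,\cdot)$, with $S\in\SS_{ij}$ fixed.

(i) Let $\sigma_\alpha$ attain $c_{ij}(S;L_\alpha,0)$. A cluster point
$\sigma\in\widehat{S}$ of this net vanishes on every $L_\alpha$, and hence on
$L$. It satisfies
$\langle\sigma,g_i\rangle\geq\inf_\alpha c_{ij}(S;L_\alpha,0)$.

(ii) Let $\sigma_n$ attain $c_{ij}(S;L,nh)$. Then
$n\sigma_n(h)\leq\langle\sigma_n,g_i\rangle$, and the right-hand side is
bounded. So a cluster point $\sigma\in\widehat{S}$ vanishes on $L$ and on $h$,
and hence on $L'$. It satisfies
$\langle\sigma,g_i\rangle\geq\inf_n c_{ij}(S;L,nh)$.
\end{proof}

\begin{lemm}\label{doubling}
For every ideal $L$ of $I$ and every positive $h\in\Ped(I)$ we have
$$ c(L,h)\leq c(L,2h). $$
\end{lemm}
\begin{proof}
Let $(i,j)$ attain the maximum in the definition of $c(L,h)$, and let $k$ be
the third index. Fix $S\in\SS_{ik}$ and $S'\in\SS_{kj}$. For each neighbourhood
$W$ of $S+S'$, (HT3) gives $S_W\in\SS_{ij}$ contained in $W$. Choose
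$\tau_W\in S_W$ and $\sigma_W\leq\tau_W$ such that
$$ \sigma_W|_L=0, \qquad
   \langle\sigma_W,g_i\rangle-\sigma_W(h)\geq c(L,h). $$
By Lemma \ref{conservation} we have $\langle\sigma_W,g_k\rangle=0$.

The net $(\tau_W)$ is eventually in every neighbourhood of the compact set
$S+S'$. So it has a cluster point $\tau+\tau'$ with $\tau\in S$ and
$\tau'\in S'$. By (T4) there is $\sigma\leq\tau+\tau'$ such that
$$ \sigma|_L=0, \qquad \langle\sigma,g_k\rangle=0, \qquad
   \langle\sigma,g_i\rangle-\sigma(h)\geq c(L,h). $$
By (T1) we can write $\sigma=\rho+\rho'$ with $\rho\leq\tau$ and
$\rho'\leq\tau'$. Both summands vanish on $L$. Lemma \ref{conservation},
applied to $S$ and to $S'$, gives
$\langle\rho,g_k\rangle=-\langle\rho,g_i\rangle$ and
$\langle\rho',g_i\rangle=0$. Together with $\langle\sigma,g_k\rangle=0$ this
yields
$$ \langle\sigma,g_i\rangle=\langle\rho,g_i\rangle=\langle\rho',g_k\rangle. $$
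Therefore
\begin{align*}
c(L,h) &\leq \tfrac12\bigl(\langle\rho,g_i\rangle-\rho(2h)\bigr)
   +\tfrac12\bigl(\langle\rho',g_k\rangle-\rho'(2h)\bigr) \\
 &\leq \tfrac12\,c_{ik}(S;L,2h)+\tfrac12\,c_{kj}(S';L,2h).
\end{align*}
It remains to take the infimum over $S$ and $S'$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
A $C^*$-algebra with a heteroclinic triangle is not locally of type $I$. In
particular, it is not an inductive limit of $C^*$-algebras of type $I$.
\end{theo}
\begin{proof}
Suppose otherwise. By Lemma \ref{perturb} there is a separable type $I$ algebra
with a heteroclinic triangle, for which we use the notation above. By Lemma
\ref{limits}(i) and Zorn's lemma, there is an ideal $L$ of $I$ which is maximal
subject to $c(L)\geq1$. As $c(I)=0$, the type $I$ algebra $I/L$ is non-zero.
Choose a positive contraction $b\in I$ whose image in $I/L$ is abelian of norm
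one, and put $h=(b-\frac12)_+$. Then $h\in\Ped(I)$, and the image of $h$ is
abelian and non-zero. So the ideal $L'$ generated by $L$ and $h$ is strictly
larger than $L$.

Let $0<t<1$. Let $S\in\SS_{ij}$, and let $\sigma\in\widehat{S}$ vanish on $L$.
Lemma \ref{integer}, with $g=g_i$, gives $\sigma'\leq\sigma$ such that
$$ \langle\sigma',g_i\rangle-\sigma'(th)\geq(1-t)\langle\sigma',g_i\rangle
   \geq(1-t)\langle\sigma,g_i\rangle. $$
Since $\sigma'$ lies in $\widehat{S}$ and vanishes on $L$, it follows that
$c(L,th)\geq(1-t)c(L)\geq1-t$. By Lemma \ref{doubling} we get
$c(L,2^nth)\geq1-t$ for all $n$. Hence $c(L')\geq1-t$ by Lemma
\ref{limits}(ii). As $t$ was arbitrary, $c(L')\geq1$. This contradicts the
maximality of $L$.
\end{proof}

\begin{coro}\label{tensor}
Let $A$ be a unital $C^*$-algebra with a heteroclinic triangle, and let $B$ be
any non-zero unital $C^*$-algebra. Then $A\otimes B$ is not locally of type $I$.
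\end{coro}
\begin{proof}
Suppose that it is. The approximating type $I$ subalgebras can be taken to
contain the unit. Each of them then has a non-zero finite-dimensional quotient,
and so a tracial state. Extending these to states of $A\otimes B$ and taking a
weak$^*$ cluster point, we get a tracial state on $A\otimes B$. Hence $B$ has a
tracial state $\rho$.

Consider the ideals $I\otimes B\subseteq I_k\otimes B$, the images of the $g_k$
under $a\mapsto a\otimes1$, and the additive map $\tau\mapsto\tau\otimes\rho$
from $T(I)$ to $T(I\otimes B)$. The elements $y(a\otimes1)z$, with
$a\in\Ped(I)$ and $y,z\in I\otimes B$, span a dense algebraic ideal, which
therefore contains $\Ped(I\otimes B)$. Since
$$ (\tau\otimes\rho)(y(a\otimes1)z)=\tau\bigl(a\,(\id\otimes\rho)(zy)\bigr), $$
the map $\tau\mapsto\tau\otimes\rho$ is continuous. Thus $A\otimes B$ has a
heteroclinic triangle, contrary to Theorem \ref{main}.
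\end{proof}

\section{Crossed products and extensions}

Let $\varphi$ be a homeomorphism of a compact Hausdorff space $X$. We denote by
$u$ the canonical unitary in $C(X)\rtimes_\varphi\Z$, so that
$ufu^*=f\circ\varphi^{-1}$, and by $\Phi$ the canonical conditional expectation
onto $C(X)$. We first give a dynamical condition which produces a heteroclinic
triangle.

An {\em itinerary from $i$ to $j$} is a sequence $\omega\in\{1,2,3\}^\Z$ such
that $\omega_{-n}=i$ and $\omega_n=j$ for all large $n$. Let $\omega$ be an
itinerary from $i$ to $k$, and $\omega'$ one from $k$ to $j$. For a large
integer $\ell$ we define an itinerary from $i$ to $j$ by
$$ (\omega*_\ell\omega')_n=\left\{\hspace{-1.5mm}\begin{array}{ll}
   \omega_n & \text{ if } n\leq\ell/2, \\
   \omega'_{n-\ell} & \text{ if } n>\ell/2. \end{array}\right. $$
Given closed sets $V_1,V_2,V_3\subseteq X$ and an integer $r\geq0$, we consider
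the closed sets
$$ X_\omega=\{x\in X:\varphi^n(x)\in V_{\omega_n}\text{ whenever }\omega
   \text{ is constant on }[n-r,n+r]\}. $$

\begin{defi}\label{conditionH}
{\rm The system $(X,\varphi)$ satisfies {\em Condition (H)} if there are
pairwise disjoint closed sets $V_1,V_2,V_3$, an integer $r\geq0$, and non-empty
sets $\Omega_{ij}$ of itineraries from $i$ to $j$, for $i\neq j$, such that the
following hold whenever $\{i,j,k\}=\{1,2,3\}$.
\begin{description}
\item[(H1)] $X_\omega\neq\emptyset$ for every $\omega\in\Omega_{ij}$.
\item[(H2)] If $\omega\in\Omega_{ik}$ and $\omega'\in\Omega_{kj}$, then
$\omega*_\ell\omega'\in\Omega_{ij}$ for arbitrarily large $\ell$.
\end{description}}
\end{defi}

If a factor of $(X,\varphi)$ satisfies Condition (H), then so does
$(X,\varphi)$, as one sees by taking preimages of the sets $V_k$.

\begin{theo}\label{dynamics}
If $(X,\varphi)$ satisfies Condition {\rm (H)}, then $A=C(X)\rtimes_\varphi\Z$
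has a heteroclinic triangle. Consequently, $A\otimes B$ is not locally of type
$I$ for any non-zero unital $C^*$-algebra $B$.
\end{theo}
\begin{proof}
Put $K_k=\bigcap_{n\in\Z}\varphi^n(V_k)$ and
$U=X\setminus(K_1\cup K_2\cup K_3)$. Let
$$ I=C_0(U)\rtimes\Z, \qquad I_k=C_0(U\cup K_k)\rtimes\Z. $$
Then $A/I=\bigoplus_kC(K_k)\rtimes\Z$. Let $u_k\in A/I$ be the unitary which is
$u$ in the $k$-th summand and $1$ in the other two. Let $g_k\in K_0(I)$ be the
image of $[u_k]$ under the index map. The product $u_1u_2u_3$ lifts to the
unitary $u$, and $u_k$ maps to $1$ in $A/I_k$. So (HT1) holds by naturality of
the index map.

Let $f\in C_c(U)$. By compactness there is $R$ such that $f$ vanishes on the
three sets $\bigcap_{|m|\leq R}\varphi^m(V_k)$. Hence for every itinerary
$\omega$ and every $x\in X_\omega$,
\begin{equation}\label{finite}
f(\varphi^n(x))=0\quad\text{if }\omega\text{ is constant on }[n-R-r,n+R+r].
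\end{equation}
So $\mu_x(f)=\sum_nf(\varphi^n(x))$ is a finite sum, and it is a continuous
function of $x\in X_\omega$.

Now let $\omega\in\Omega_{ij}$ and $x\in X_\omega$, and let $k$ be the third
index. Represent $A$ on $\ell^2(\Z)$ by
$$ \pi_x(f)\delta_n=f(\varphi^n(x))\delta_n, \qquad
   \pi_x(u)\delta_n=\delta_{n+1}. $$
The support of any $f\in C_c(U\cup K_k)$ misses $K_i$ and $K_j$. So, as above,
$f(\varphi^n(x))=0$ for large $|n|$, and $\pi_x(f)$ has finite rank. Thus
$\pi_x(I_k)$ consists of compact operators, and $\Tr\circ\,\pi_x$ belongs to
$T(I_k)$. Let $\tau_x$ be its restriction to $I$. For $a,b\in I$ and
$f\in C_c(U)$ we have
\begin{equation}\label{vague}
\tau_x(afb)=\mu_x(f\,\Phi(ba)).
\end{equation}
The span of these elements $afb$ contains $\Ped(I)$, and
$f\,\Phi(ba)\in C_c(U)$. Hence $x\mapsto\tau_x$ is continuous on $X_\omega$,
and $S_\omega=\{\tau_x:x\in X_\omega\}$ is compact. It is non-empty by (H1). We
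put $\SS_{ij}=\{S_\omega:\omega\in\Omega_{ij}\}$.

We verify (HT2). Choose $\chi\in C(X)$ equal to $1$ on $V_i$ and to $0$ on
$V_j\cup V_k$. Then $w=\chi u+1-\chi$ lifts $u_i$. Let $P$ be the projection
onto the closed span of $\{\delta_n:n\leq0\}$. The operator $\pi_x(w)$ is a
finite rank perturbation of $P\pi_x(u)P+1-P$, which is surjective with kernel
$\C\delta_0$. So $\langle\tau_x,g_i\rangle$, which is the Fredholm index of
$\pi_x(w)$, equals $1$.

We verify (HT3). Let $\omega\in\Omega_{ik}$ and $\omega'\in\Omega_{kj}$.
Suppose that some open set $W\supseteq S_\omega+S_{\omega'}$ contains no member
of $\SS_{ij}$. By (H2), for arbitrarily large $\ell$ there is
$x_\ell\in X_{\omega*_\ell\omega'}$ with $\tau_{x_\ell}\notin W$. Along a
subnet we have $x_\ell\rightarrow x$ and $\varphi^\ell(x_\ell)\rightarrow x'$.
Since $V_1,V_2,V_3$ are closed, $x\in X_\omega$ and $x'\in X_{\omega'}$. Given
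$f\in C_c(U)$, (\ref{finite}) provides $N$ such that for all large $\ell$,
$$ \mu_{x_\ell}(f)=\sum_{|n|\leq N}f(\varphi^n(x_\ell))+
   \sum_{|n|\leq N}f(\varphi^{n+\ell}(x_\ell)), $$
and such that the two sums converge to $\mu_x(f)$ and $\mu_{x'}(f)$. By
(\ref{vague}) we get $\tau_{x_\ell}\rightarrow\tau_x+\tau_{x'}\in W$, a
contradiction.

The last assertion follows from Corollary \ref{tensor}.
\end{proof}

Condition (H2) only asks for very long stops. This leaves enough freedom to
make the ideal $I$ an $AF$-algebra.

\begin{theo}\label{extension}
There is a separable unital $C^*$-algebra $A$ with an exact sequence
$$ 0\longrightarrow I\longrightarrow A\longrightarrow
   C(\T)\oplus C(\T)\oplus C(\T)\longrightarrow0, $$
in which $I$ is an $AF$-algebra, such that $A$ is not locally of type $I$. In
particular, the class of inductive limits of type $I$ algebras is not closed
under extensions. The algebra $A$ has stable rank two and embeds in an
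$AF$-algebra, and no quotient of $A\otimes\K$ contains a non-zero properly
infinite projection.
\end{theo}
\begin{proof}
A {\em run} of a sequence is a maximal interval on which it is constant. Let
$Y\subseteq\{1,2,3\}^\Z$ consist of the sequences in which there is a longer
run between any two distinct finite runs of equal length. A violation of this
condition is visible in a finite window. So $Y$ is closed, and it is invariant
under the shift $\varphi(y)_n=y_{n+1}$. Put $A=C(Y)\rtimes_\varphi\Z$.

Take $V_k=\{y\in Y:y_0=k\}$ and $r=0$. Let $\Omega_{ij}$ be the set of all
itineraries from $i$ to $j$ which lie in $Y$. It contains those with a single
jump. Condition (H1) holds, because the set attached to $\omega$ is
$\{\omega\}$. For large $\ell$, the finite runs of $\omega*_\ell\omega'$ are
those of $\omega$, those of $\omega'$, and one run between them which is longer
than all the others. This proves (H2). By Theorem \ref{dynamics}, $A$ is not
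locally of type $I$.

In the notation of the proof of that theorem, each $K_k$ is a fixed point. So
$A/I\cong C(\T)^{\oplus3}$, where $I=C_0(U)\rtimes\Z$ and $U$ is the set of
non-constant sequences in $Y$. We show that $I$ is $AF$. The set $U$ is the
increasing union of the compact open sets
$$ U_N=\{y\in Y:y\text{ is not constant on }[-N,N]\}. $$
A block of consecutive runs of length at most $m$ contains at most one run of
length exactly $m$. By induction on $m$, it has fewer than $2^m$ runs. Now
suppose that $\varphi^n(y)\in U_N$ for $0\leq n\leq s$. Then every run of $y$
meets $[-N,s+N]$ in at most $2N$ points, so $s\leq2N(2^{2N}+1)$. Thus the
maximal orbit segments inside $U_N$ have bounded length. Let $Z_m$ be the
clopen set of initial points of those segments which have $m$ points. The
algebra $B_N$ generated by $C(U_N)$ and $1_{U_N}u1_{U_N}$ is isomorphic to the
finite sum $\bigoplus_mM_m(C(Z_m))$, and so it is $AF$. The algebras $B_N$
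increase. If $f\in C_c(U)$ and $n\in\Z$, then $fu^n\in B_N$ for large $N$.
Hence $I=\overline{\bigcup_NB_N}$ is $AF$.

The stable rank of $A$ is at most two by \cite[Corollary 4.12]{r}. It is not
one, since the element $w$ in the proof of Theorem \ref{dynamics} is Fredholm
of index one in a representation, and so is not a limit of invertibles. No
half-orbit stays in any $U_N$, so every orbit accumulates at a fixed point in
each direction. Also, there is an orbit from each fixed point to each of the
others. Thus every point of $Y$ is chain recurrent, and $A$ embeds in an
$AF$-algebra by Pimsner's theorem \cite{pim}. Finally, a properly infinite
projection in a quotient of $A\otimes\K$ vanishes modulo the image of
$I\otimes\K$. So it lies in an $AF$-algebra, and is zero.
\end{proof}

Both $I\otimes\K$ and $C(\T)^{\oplus3}\otimes\K$ are algebras of graphs with
isolated loops (cf. \cite[\S2]{dhs}). So \cite[Theorem 2.2]{dhs} does not
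extend even to extensions of one graph algebra by another. The next example
shows that the usual regularity properties do not help.

\begin{exam}\label{regular}
{\rm Let $Y'$ be the product of the system $Y$ with the dyadic odometer, and
let $A'=(C(Y')\rtimes\Z)\otimes M_{2^\infty}$. Since $Y$ is a factor of $Y'$,
the algebra $A'$ is not locally of type $I$. The argument above, applied to the
preimages of the sets $U_N$, gives an $AF$ ideal of $A'$. The quotient is the
sum of three copies of the Bunce-Deddens algebra tensored with $M_{2^\infty}$,
which is a simple $A\T$-algebra of real rank zero. Hence $A'$ has real rank
zero \cite[\S3]{bp}, has nuclear dimension at most two
\cite[Proposition 2.9]{wz}, and satisfies the UCT. It absorbs $M_{2^\infty}$,
and therefore the Jiang-Su algebra.}
\end{exam}

We turn to more familiar systems. We say that $\varphi$ has a {\em horseshoe}
if, for some $m\geq1$, the restriction of $\varphi^m$ to a closed
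$\varphi^m$-invariant set is conjugate to the full shift on two symbols.

\begin{theo}\label{horseshoe}
If $\varphi$ has a horseshoe, then $(X,\varphi)$ satisfies Condition {\rm (H)}.
Hence $C(X)\rtimes_\varphi\Z$ is not locally of type $I$.
\end{theo}
\begin{proof}
The horseshoe contains infinitely many periodic points. Choose three of them,
$y_1,y_2,y_3$, with distinct $\varphi$-orbits. They correspond to the periodic
repetitions of three words of a common length $d$. Put $N=md$. Substituting the
$k$-th word for the symbol $k$ gives a continuous map
$\iota:\{1,2,3\}^\Z\rightarrow X$ which intertwines the shift with
$\varphi^N$, and which sends the constant sequence $k$ to $y_k$. Let
$V_1,V_2,V_3$ be disjoint closed neighbourhoods of the three orbits. By
continuity there is $s$ such that $\varphi^t(\iota(\xi))\in V_k$ for
$0\leq t<N$, whenever $\xi_n=k$ for $|n|\leq s$.

Put $r=(s+1)N$. Let $\Omega_{ij}$ consist of the itineraries from $i$ to $j$
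which are constant on every interval $[nN,(n+1)N)$. If $\omega\in\Omega_{ij}$
and $\xi_n=\omega_{nN}$, then $\iota(\xi)\in X_\omega$. This proves (H1), and
(H2) holds for all large multiples $\ell$ of $N$.
\end{proof}

By a theorem of Katok \cite[\S4]{kat}, this applies to every $C^2$
diffeomorphism of a closed surface with positive topological entropy. Moreover,
the full shift has a dense orbit, and so is a factor of $\beta\Z$. Hence the
uniform Roe algebra $\ell^\infty(\Z)\rtimes\Z$ is not locally of type $I$.

For shifts of finite type we get a complete answer. Following \cite{dhs}, we
say that a directed graph has {\em isolated loops} if every vertex emits at
most one edge which lies on a loop.

\begin{coro}\label{edge}
Let $E$ be a finite directed graph with at least one loop, and let $X_E$ be the
shift on its two-sided infinite paths. Then the following conditions are
equivalent.
\begin{description}
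\item[(i)] $C(X_E)\rtimes\Z$ is of type $I$.
\item[(ii)] $C(X_E)\rtimes\Z$ is an inductive limit of algebras of type $I$.
\item[(iii)] $C(X_E)\rtimes\Z$ is locally of type $I$.
\item[(iv)] $E$ has isolated loops.
\end{description}
\end{coro}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

\vspace{2mm} (iii)$\Rightarrow$(iv) \hspace{1mm}
If (iv) fails, there are loops $\alpha$ and $\beta$ at one vertex with
different first edges. Then $\alpha^{|\beta|}$ and $\beta^{|\alpha|}$ are
distinct loops of equal length. Their two-sided concatenations form a
horseshoe, and Theorem \ref{horseshoe} applies.

\vspace{2mm} (iv)$\Rightarrow$(i) \hspace{1mm}
A path which leaves a loop cannot return to it. So every element of $X_E$ is
eventually periodic in both directions, and $X_E$ is countable. Every non-empty
closed invariant subset therefore contains an orbit of isolated points. This
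gives a composition series of $C(X_E)\rtimes\Z$ whose subquotients are
isomorphic to $\K$ or to $M_n(C(\T))$.
\end{proof}

\section{Algebras of abelian-by-cyclic groups}

A group is {\em abelian-by-cyclic} if it has an abelian normal subgroup with
cyclic quotient. Such groups lead to automorphisms of solenoids, which need not
be hyperbolic. So we verify Condition (H) directly, by the usual tracing
argument for group automorphisms (cf. \cite{lind}). We refer to \cite{weil} for
the facts about adeles.

\begin{lemm}\label{solenoid}
Let $K$ be a number field, and let $\lambda\in K$ be neither zero nor a root of
unity. Let $M\subseteq K$ be a non-zero finitely generated
$\Z[\lambda,\lambda^{-1}]$-module. Let $X$ be the dual group of $M$, and let
$\varphi$ be dual to multiplication by $\lambda$. Then $(X,\varphi)$ satisfies
Condition {\rm (H)}.
\end{lemm}
\begin{proof}
We have $M\subseteq\O_K[1/d]$ for some integer $d\geq1$, where $\O_K$ is the
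ring of integers of $K$. If a prime $q$ does not divide $d$, then
$\bigcap_nq^nM=0$, so $M/qM\neq0$. This quotient is finite, because $M$ is
torsion-free of finite rank. Thus $X$ has a non-zero finite invariant subgroup
of exponent $q$. Using three such primes, we get periodic points $y_1,y_2,y_3$
with distinct orbits. Choose a closed neighbourhood $W$ of $0$ in $X$ such that
the sets $V_k=\{\varphi^n(y_k):n\in\Z\}+W$ are disjoint.

Let $\A$ be the adele ring of $K$. Its standard character $\psi$ is non-trivial
on every completion $K_v$, and identifies $\A/K$ with the dual of $K$. So
$p(a)(m)=\psi(am)$ defines a continuous, open, surjective homomorphism
$p:\A\rightarrow X$ with $p(\lambda a)=\varphi(p(a))$. Write
$\A=\A^u\oplus\A^c$, where $\A^u$ is the product of the finitely many $K_v$
with $|\lambda|_v>1$, and $\A^c$ is the restricted product of the others. By
Kronecker's theorem $\A^u\neq0$. No non-zero $m\in M$ annihilates $p(\A^u)$, so
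this subgroup is dense in $X$.

Choose compact neighbourhoods $B^u\subseteq\A^u$ and $B^c\subseteq\A^c$ of $0$
which are products of balls centred at $0$. Then $\lambda B^c\subseteq B^c$,
and the sets $\lambda^nB^u$ increase to $\A^u$. We take these neighbourhoods so
small that
\begin{equation}\label{small}
p\bigl(B^c+B^u+\lambda^{-1}B^u+\cdots+\lambda^{-n}B^u\bigr)\subseteq W
\quad\text{for all }n\geq0.
\end{equation}
Since $p$ is open, $p(\A^u)$ is dense and $X$ is compact, there is $r\geq0$
with $p(\lambda^rB^u+B^c)=X$.

Let $\Omega_{ij}$ be the set of all itineraries from $i$ to $j$, so that (H2)
is clear. To prove (H1), let $\omega$ be an itinerary. Write
$-\infty=n_0<n_1<\cdots<n_s<n_{s+1}=\infty$, where $\omega_n=k_t$ for
$n_t\leq n<n_{t+1}$. Put $x_0=y_{k_0}$. For $t=1,\ldots,s$ in turn, choose
$\xi_t\in B^u$ and $\eta_t\in B^c$ with
$$ \varphi^{n_t}(y_{k_t}-x_{t-1})=p(\lambda^r\xi_t+\eta_t), $$
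and put $x_t=x_{t-1}+p(\lambda^{r-n_t}\xi_t)$. Then
$\varphi^{n_t}(y_{k_t}-x_t)=p(\eta_t)$. Hence
$\varphi^n(x_t-y_{k_t})\in p(B^c)$ for all $n\geq n_t$, and this also holds for
$t=0$.

Suppose that $\omega$ is constant on $[n-r,n+r]$, and that
$n_t\leq n<n_{t+1}$. Then
$$ \varphi^n(x_s-x_t)=\sum_{t<t'\leq s}p(\lambda^{n+r-n_{t'}}\xi_{t'}), $$
and the exponents are distinct and negative. By (\ref{small}) we get
$\varphi^n(x_s)\in V_{k_t}$. Thus $x_s\in X_\omega$.
\end{proof}

\begin{theo}\label{groups}
Let $G$ be a finitely generated abelian-by-cyclic group which is not virtually
nilpotent. Then $C^*(G)$ is not locally of type $I$, and neither is
$C^*(G)\otimes B$ for any non-zero unital $C^*$-algebra $B$.
\end{theo}
\begin{proof}
The cyclic quotient must be infinite. So $G=M\rtimes\Z$, where $M$ is a
finitely generated module over $R=\Z[t,t^{-1}]$. Suppose that $t$ has finite
order modulo every prime ideal containing $\Ann M$. Only finitely many of these
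primes are minimal, so $(t^N-1)^s\in\Ann M$ for some $N,s\geq1$. Then
$M\rtimes N\Z$ is nilpotent, contrary to the hypothesis.

Hence there is a prime ideal $\mathfrak p\supseteq\Ann M$ modulo which $t$ has
infinite order. If $\mathfrak p=0$, we replace it by $2R$. Maximal ideals of
$R$ have finite residue fields, so $\mathfrak p$ has height one. Therefore
$R/\mathfrak p$ is either $\F_q[t,t^{-1}]$ with $q$ a prime, or
$\Z[\lambda,\lambda^{-1}]$ with $\lambda$ a non-zero algebraic number which is
not a root of unity.

Let $K$ be the fraction field of $R/\mathfrak p$. By Nakayama's lemma
$M\otimes_RK\neq0$, so there is a non-zero $R$-linear map $M\rightarrow K$. Let
$M'$ be its image, and let $X$ be the dual group of $M'$. Then
$C^*(M'\rtimes\Z)\cong C(X)\rtimes\Z$ is a quotient of $C^*(G)$. In the first
case $M'\cong\F_q[t,t^{-1}]$, so $X$ is the full shift on $q$ symbols, and
Condition (H) holds by Theorem \ref{horseshoe}. In the second case it holds by
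Lemma \ref{solenoid}. By Theorem \ref{dynamics}, the quotient
$(C(X)\rtimes\Z)\otimes B$ of $C^*(G)\otimes B$ is not locally of type $I$.
Hence neither is $C^*(G)\otimes B$.
\end{proof}

Theorem \ref{groups} applies to the lamplighter group $(\Z/2\Z)\wr\Z$, to the
Baumslag-Solitar groups $BS(1,n)$ with $|n|\geq2$, and to $\Z^d\rtimes_T\Z$
whenever $T\in GL_d(\Z)$ has an eigenvalue off the unit circle. Its conclusion
also holds for every amenable group which maps onto one of these.

\begin{thebibliography}{99}

\bibitem{ass} J. Avron, R. Seiler and B. Simon, {\em The index of a pair of
projections}, J. Funct. Anal. {\bf 120} (1994), 220--237.

\bibitem{bp} L. G. Brown and G. K. Pedersen, {\em $C^*$-algebras of real rank
zero}, J. Funct. Anal. {\bf 99} (1991), 131--149.

\bibitem{cde} J. R. Carri\'on, M. Dadarlat and C. Eckhardt, {\em On groups with
quasidiagonal $C^*$-algebras}, J. Funct. Anal. {\bf 265} (2013), 135--152.

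\bibitem{c} J. Cuntz, {\em Simple $C^*$-algebras generated by isometries},
Comm. Math. Phys. {\bf 57} (1977), 173--185.

\bibitem{dhs} K. Deicke, J. H. Hong and W. Szyma\'nski, {\em Stable rank of
graph algebras. Type I graph algebras and their limits}, Indiana Univ. Math. J.
{\bf 52} (2003), 963--979.

\bibitem{eck} C. Eckhardt, {\em A note on strongly quasidiagonal groups},
J. Operator Theory {\bf 73} (2015), 417--424.

\bibitem{ell} G. A. Elliott, {\em An invariant for simple $C^*$-algebras},
Canadian Mathematical Society 1945--1995, Vol. 3, Canadian Math. Soc., Ottawa,
1996, 61--90.

\bibitem{egln} G. A. Elliott, G. Gong, H. Lin and Z. Niu, {\em On the
classification of simple amenable $C^*$-algebras with finite decomposition
rank, II}, arXiv:1507.03437.

\bibitem{ers} G. A. Elliott, L. Robert and L. Santiago, {\em The cone of lower
semicontinuous traces on a $C^*$-algebra}, Amer. J. Math. {\bf 133} (2011),
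969--1005.

\bibitem{had} D. Hadwin, {\em Strongly quasidiagonal $C^*$-algebras},
J. Operator Theory {\bf 18} (1987), 3--18.

\bibitem{kat} A. Katok, {\em Lyapunov exponents, entropy and periodic orbits
for diffeomorphisms}, Publ. Math. IH\'ES {\bf 51} (1980), 137--173.

\bibitem{lind} D. A. Lind, {\em Dynamical properties of quasihyperbolic toral
automorphisms}, Ergodic Theory Dynam. Systems {\bf 2} (1982), 49--68.

\bibitem{ped3} G. K. Pedersen, {\em Measure theory for $C^*$-algebras III},
Math. Scand. {\bf 25} (1969), 71--93.

\bibitem{ped} G. K. Pedersen, {\em $C^*$-algebras and their automorphism
groups}, Academic Press, London, 1979.

\bibitem{pim} M. V. Pimsner, {\em Embedding some transformation group
$C^*$-algebras into $AF$-algebras}, Ergodic Theory Dynam. Systems {\bf 3}
(1983), 613--626.

\bibitem{put} I. F. Putnam, {\em On the topological stable rank of certain
transformation group $C^*$-algebras}, Ergodic Theory Dynam. Systems {\bf 10}
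(1990), 197--207.

\bibitem{r} M. A. Rieffel, {\em Dimension and stable rank in the $K$-theory of
$C^*$-algebras}, Proc. London Math. Soc. {\bf 46} (1983), 301--333.

\bibitem{tww} A. Tikuisis, S. White and W. Winter, {\em Quasidiagonality of
nuclear $C^*$-algebras}, Ann. of Math. {\bf 185} (2017), 229--284.

\bibitem{weil} A. Weil, {\em Basic number theory}, Springer, New York, 1967.

\bibitem{wz} W. Winter and J. Zacharias, {\em The nuclear dimension of
$C^*$-algebras}, Adv. Math. {\bf 224} (2010), 461--498.

\end{thebibliography}

\end{document}
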